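\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\vq}{\mathfrak{v}_q}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}

\title[Vortex spectral invariants]{Normalization and symplectic invariance of vortex spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Xu constructed spectral invariants on the vortex Floer homology of an aspherical Hamiltonian $G$-manifold $M$. They left open two of the usual axioms, normalization and symplectic invariance. We settle both. Over every field, and without virtual technique, we identify the vortex Floer homology with the homology of $M/\!/G$ in such a way that normalization holds. The invariants are preserved by symplectic isotopies. Full symplectic invariance is false: it fails on a toric surface, even for the associated partial quasi-state.
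\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spectral invariants \cite{Sch,Oh} are the main link between Floer theory and the geometry of Hamiltonian diffeomorphisms. The number $c(a,H)$ is the lowest action level at which a class $a$ appears in the Floer complex of $H$. Two of its properties tie it to the underlying manifold. \emph{Normalization} computes $c(a,0)$ in terms of singular homology, and \emph{symplectic invariance} says that $c$ depends on nothing but the symplectic form. The second property passes to the partial quasi-state of the unit and to its heavy sets \cite{EP2}.

For a symplectic quotient $\ov M=M/\!/G$ there is another Floer theory, proposed by Cieliebak--Gaio--Salamon \cite{CGS} and constructed by Xu \cite{Xu}. Its differential counts symplectic vortices in $M$. If $M$ is aspherical, no virtual technique is needed, whatever spheres $\ov M$ may contain. The main theorem of Wu and Xu \cite[Theorem 1.1]{WX} provides spectral invariants on the resulting homology $VHF(M)$, with all the usual properties except the two above. They ask whether these omissions are merely technical. We show that the first one is and the second one is not.

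Let $\mb K$ be a field and $\Lambda$ the downward Novikov field over $\mb K$, with leading exponent $\vq$. For $f\in C^\infty(\ov M)$ and $a\in H_*(\ov M;\mb K)$, let $\rho(a,f)$ be the infimum of the numbers $l$ such that $a$ comes from the subset $\{-f\le l\}$. Extend this to $H_*(\ov M;\Lambda)$ by $\rho(\sum a_iq^{w_i},f)=\max(\rho(a_i,f)+w_i)$, where the $w_i$ are distinct.

\begin{thm}\label{t:main}
Let $(M,\omega,\mu)$ be an aspherical, equivariantly convex Hamiltonian $G$-manifold with compact smooth quotient (conditions {\bf (H1)}--{\bf (H3)} of Section \ref{s:VHF}), and let $\mb K$ be any field. There is a $\Lambda$-linear isomorphism
\[
\Xi: H_*(\ov M;\Lambda)\to VHF(M)
\]
sending $[\ov M]$ to the identity $\one$. Besides the properties in \cite[Proposition 3.6]{WX}, the vortex spectral invariants satisfy the following.
\begin{enumerate}
\item {\bf (Normalization)} $c(\Xi a,0)=\vq(a)$ for all $a$.
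\item {\bf (Classical limit)} $c(\Xi a,f)=\rho(a,f)$ for all $a$ and all $f$ in a neighborhood of $0$ in $C^\infty(\ov M)$.
\item {\bf (Invariance under symplectic isotopies)} $c(a,H\circ\psi)=c(a,H)$ for all $\psi\in{\rm Symp}_0(\ov M)$.
\item {\bf (Poincar\'e duality)} There is a nondegenerate pairing on $VHF(M)$ such that, with $H^\op_t=-H_{-t}$,
\[
c(a,H)=\sup_{b\ne0}\big(\vq\langle a,b\rangle-c(b,H^\op)\big).
\]
\end{enumerate}
\end{thm}

In particular $\one\neq0$. Hence the partial quasi-state
\[
\zeta(F)=-\lim_{n\to\infty}c(\one,nF)/n
\]
and the pre-quasimorphism of \cite[Theorem 4.3]{WX} exist on every such quotient. Our second result shows that ${\rm Symp}_0$ cannot be replaced by ${\rm Symp}$.

\begin{thm}\label{t:counter}
Let $\mb K$ have characteristic zero. There are a toric surface $\ov M$, with its Delzant presentation $\mb C^8/\!/U(1)^6$, a symplectomorphism $\psi$ of $\ov M$ and a function $F\in C^\infty(\ov M)$ such that
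\[
\zeta(F)=-1,\qquad \zeta(F\circ\psi)=0 .
\]
Consequently no map $\psi^*:VHF(M)\to VHF(M)$ satisfies $c(\psi^*a,H\circ\psi)=c(a,H)$ for all $a$ and $H$. Moreover $\zeta$ differs from the Entov--Polterovich partial quasi-state of the unit in $QH(\ov M)$.
\end{thm}

The last assertion answers a question in \cite[Example 4.5]{WX}.

The isomorphism between $VHF(M)$ and the homology of $\ov M$ was conjectured in \cite{CGS}. The introduction of \cite{Xu} examines three approaches: autonomous Hamiltonians, spiked disks and the adiabatic limit. Each of them runs into multiple covers. The best previous result known to us is that of Bai and Xu \cite{BX}, who obtain the isomorphism for toric manifolds from their special topology, and who construct the Poincar\'e pairing in that case. Ordinary Floer theory is now available in all characteristics by virtual methods \cite{BX2}. It concerns a different complex, and Theorem \ref{t:counter} shows that the two filtered theories do not agree.

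Our proof has two steps. First, vortices of small energy reproduce the Morse complex of $\ov M$, as in Floer's argument \cite{Fl}. Second, vortices of large energy must be shown not to cancel any homology. Such a cancellation would give the identity map a finite bar in its barcode. We prove a Smith inequality of the form $p\,\tau(\phi)\le\tau(\phi^p)$ for the total bar length over $\mb F_p$, and let $\phi$ tend to the identity. This forces $\tau({\rm id})=0$. Characteristic zero follows by taking $p$ large.

In ordinary Floer theory this inequality is due to Shelukhin \cite{She}, and rests on the equivariant product of Seidel \cite{Sei} and Shelukhin--Zhao \cite{SZ}. Bai and Xu \cite{BX} proved it for toric vortices. Section \ref{s:Smith} follows their strategy, for general $M$ and $G$, in the case we need. The use of Smith theory to show that a function is perfect goes back to Frankel \cite{Fr}.

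The example in Theorem \ref{t:counter} exploits the cancellation of leading terms by which Fukaya--Oh--Ohta--Ono \cite{FOOO2} found a continuum of non-displaceable fibers. Wilson and Woodward \cite{WW} observed that quasimap Floer homology depends on the presentation of the quotient. Here the presentation is the standard one, and the symplectomorphism comes from Karshon's classification \cite{Ka}.

\begin{rem}
The conjecture of \cite{CGS} also makes sense over $\mb Z$. We do not prove that version. The equality $c(\one,0)=0$ does hold over $\mb Z$: the upper bound is an energy estimate, and the lower bound follows from the case of $\mb Q$. The map $\Xi$ depends on choices.
\end{rem}

\section{Vortex Floer homology}\label{s:VHF}

In this section we fix notation and state the results of \cite{Xu,WX} on which we rely. The group $G$ is compact and connected, and $\mc X_\xi$ is the vector field of $\xi\in\mf g$. The standing assumptions are those of \cite{WX}.

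\smallskip
\noindent{\bf (H1)} $\omega$ vanishes on $\pi_2(M)$.

\noindent{\bf (H2)} $\mu$ is proper, $0$ is a regular value, and $G$ acts freely on $Z=\mu^{-1}(0)$.

\noindent{\bf (H3)} There are an invariant compatible almost complex structure $\mf J$ and a proper invariant function $\mf f\ge0$ such that, outside a compact set,
\[
\langle\nabla_v\nabla\mf f,v\rangle+\langle\nabla_{\mf Jv}\nabla\mf f,\mf Jv\rangle\ge0,\qquad d\mf f(\mf J\mc X_\mu)\ge0 .
\]

We use the following conventions.
\begin{itemize}
\item $\ov M=Z/G$ is connected and of positive dimension. We put $S^1=\mb R/\mb Z$ and $\Theta=\mb R\times S^1$.
\item Hamiltonians on $M$ are invariant and compactly supported, $\omega(Y_H,\cdot)=dH$, and $\|H\|$ is the sup norm. Almost complex structures are invariant, compatible, and equal to $\mf J$ outside a compact set.
\item $U$ is an invariant tubular neighborhood of $Z$ for the metric of $\mf J$, and $\pi:U\to\ov M$ is induced by the normal projection. For $f\in C^\infty(\ov M)$ we put $\wh f=\chi\cdot(f\circ\pi)$. Here $\chi$ is a fixed invariant cut-off function, supported in $U$ and equal to $1$ near $Z$.
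\item $\Lambda=\{\sum a_iq^{w_i}\mid a_i\in\mb K,\ w_i\to-\infty\}$. We write $T=q^{-1}$, $\val=-\vq$ and $\Lambda_0=\{\val\ge0\}$.
\end{itemize}

\subsection{The equation and the chain complex}

On $\Theta$ the perturbed vortex equation for $u:\Theta\to M$ and $A=d+\Phi\,ds+\Psi\,dt$ is
\begin{equation}\label{e:vortex}
v_s+J(v_t-Y_H)=0,\qquad \partial_s\Psi-\partial_t\Phi+[\Phi,\Psi]+\lambda^2\mu(u)=0,
\end{equation}
where $v_s=\partial_su+\mc X_\Phi$ and $v_t=\partial_tu+\mc X_\Psi$. It makes sense on any surface $\Sigma$ with cylindrical ends, given an area form, a Hamiltonian connection $\nabla$ and a family $(J_z)_{z\in\Sigma}$. Solutions always have finite energy and bounded image, and are taken up to gauge. The \emph{drop} $E$ of a solution is the total action of its inputs minus that of its outputs. The \emph{cost} of $\nabla$ is $\int_\Sigma\max_M|R_\nabla|$, where $R_\nabla$ is the curvature.

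\smallskip
\noindent{\bf (F1)} (\cite[Theorem 2.3]{WX}.) For every $\lambda>0$, every nondegenerate Hamiltonian on $\ov M$ lifts to a \emph{regular pair} $(H,J)$, that is, one for which all solutions of \eqref{e:vortex} are regular. The condition on the lift only concerns its germ along $Z$ \cite[\S3.4.4]{WX}. So $H$ can be taken $C^0$-close to any prescribed lift.

\smallskip
\noindent{\bf (F2)} (\cite[Theorem 2.5]{WX}.) The energy of a solution is nonnegative, and differs from $E$ by at most the cost.

\smallskip
\noindent{\bf (F3)} (\cite[\S\S3--5, 7]{Xu}, \cite[\S\S2.5--2.7]{WX}.) Solutions of bounded energy stay in a compact subset of $M$ and do not bubble. With nondegenerate ends they are compact up to breaking, and regular broken solutions can be glued. Signs are given by the usual coherent orientations, in which complex linear operators have the complex orientation.

\smallskip
A regular pair has a complex $VCF(H)$, defined by integer counts. It has one generator for each $1$-periodic orbit in $\ov M$ which lifts to a contractible loop in $M$. The action defines the \emph{level} $\vq$ of a chain, and $c(a,H)$ is the least level of a cycle representing $a$. A linear map has level $\le l$ if it raises levels by at most $l$. By (F2), the level of a map defined by counting solutions is at most the cost.

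\smallskip
\noindent{\bf (F4)} (\cite[Proposition 3.6]{WX}; the proofs apply over any field.) The number $c(a,H)$ only depends on $a$ and the Hamiltonian on $\ov M$. It is $1$-Lipschitz in the sup norm. The triangle inequality holds, and in particular
\begin{equation}\label{e:triangle}
c(a,H)\le c(\one,H)+c(a,0).
\end{equation}

\subsection{Bars}

Let $C(H)\subset VCF(H)$ consist of the chains of level $\le0$. It is a free $\Lambda_0$-module on the orbits, rescaled to level zero. In this basis a solution with drop $E$ counts as $\pm T^E$.

Let $\mc O\supset\Lambda_0$ be the valuation ring of a real valuation extending $\val$. By Smith normal form, a finite free $\mb Z_2$-graded complex $C$ over $\mc O$ is a direct sum of copies of $\mc O$ and of complexes $\mc O\xrightarrow{T^{\beta_i}}\mc O$ with $\beta_i\ge0$ (compare \cite{UZ}). These summands are the \emph{infinite} and the \emph{finite bars}. Put $\tau(C)=\sum\beta_i$ and $\beta(C)=\max\beta_i$, both being zero if there is no finite bar.

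\begin{lemma}\label{l:bars}
\begin{enumerate}
\item The sum of the $k$ smallest $\beta_i$ is the least valuation of a $k\times k$ minor of the differential.
\item If $\phi:C\to C'$ and $\phi':C'\to C$ are chain maps with $\phi'\phi\simeq T^\kappa$, then $\beta(C)\le\beta(C')+\kappa$ and $\tau(C)\le\tau(C')+\kappa\operatorname{rank}C$.
\item If the cone of $\phi:C\to C'$ has no infinite bar, then $\tau(C)\le\tau(C')+\tau({\rm Cone}\,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal of $k\times k$ minors is independent of the basis, which gives (1). The number $\tau(C)$ is the length of the torsion submodule of $H(C)$, where $\mc O/T^\beta$ has length $\beta$. Length is additive on finitely presented torsion modules. In (2), $T^\kappa\operatorname{Tors}H(C)$ is a subquotient of $\operatorname{Tors}H(C')$. In (3), the kernel of $\operatorname{Tors}H(C)\to\operatorname{Tors}H(C')$ is a quotient of $H({\rm Cone}\,\phi)$.
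\end{proof}

By continuation and (F2), item (2) applies to $C(H)$ and $C(H')$ with $\kappa=2\|H-H'\|$.

\section{Solutions of small energy}\label{s:small}

Autonomous data cannot be expected to be regular. We show that they are regular below a fixed energy, where they give Morse theory.

\begin{prop}\label{p:small}
There is $\hbar>0$ with the following property. Let $f_s\in C^\infty(\ov M)$ be independent of $s$ for $s\le-1$ and for $s\ge1$, Morse at both ends, and sufficiently small in $C^\infty([-1,1]\times\ov M)$. Consider \eqref{e:vortex} with $H=\wh f_s$, $J=\mf J$ and $\lambda=1$.
\begin{enumerate}
\item Every solution of energy at most $\hbar$ is gauge equivalent to $(u(s),0,0)$, where $u:\mb R\to Z$ is a horizontal lift of a solution of $\dot x=\nabla f_s(x)$.
\item Its linearization has the same kernel and cokernel as that of the gradient equation, compatibly with orientations.
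\end{enumerate}
\end{prop}

\begin{proof}
(1) As $\hbar$ and $f_s$ tend to zero, so does $\sup(|v_t|+|\mu(u)|)$. Otherwise (F3) would produce, after translations, a solution of zero energy with $H=0$ for which this quantity does not vanish.

We may therefore assume that $u$ maps to the region where $\chi=1$, and that all the loops $\pi u(s,\cdot)$ are shorter than the injectivity radius of $\ov M$. The asymptotic orbits are constant, so $\pi u$ closes up to a null-homotopic sphere. Since $H_2^G(U)=H_2(\ov M)$, the equivariant symplectic area of the solution is zero. By \eqref{e:vortex},
\begin{equation}\label{e:area}
0=\int_\Theta\omega(v_s,v_t)\,ds\,dt-\langle\mu(u),F_A\rangle=\int_\Theta\big(|v_t|^2+|\mu(u)|^2-\theta_s(v_t)\big)\,ds\,dt,
\end{equation}
where $\theta_s=\langle Y_{\wh f_s},\cdot\rangle$.

Let $\ov\theta_s=\langle Y_{f_s},\cdot\rangle$ on $\ov M$. At points of $Z$ the field $Y_{\wh f_s}$ is the horizontal lift of $Y_{f_s}$, so $\theta_s=\pi^*\ov\theta_s$ there. Hence $|\theta_s-\pi^*\ov\theta_s|\le C\|f_s\|_{C^2}|\mu|$. Also $d\pi(v_t)=\partial_t(\pi u)$. By Stokes' theorem, the integral of $\ov\theta_s$ over a short loop of length $\ell$ is at most $C\|f_s\|_{C^2}\ell^2$. Therefore
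\[
\Big|\int_{S^1}\theta_s(v_t)\,dt\Big|\le C'\|f_s\|_{C^2}\int_{S^1}\big(|v_t|^2+|\mu(u)|^2\big)\,dt .
\]
For small $f_s$, \eqref{e:area} now gives $v_t=0$ and $\mu(u)=0$. So $\pi u$ is a gradient line. Since $G$ acts freely on $Z$, a gauge transformation turns $u$ into a horizontal lift. Then \eqref{e:vortex} gives $\Phi=\Psi=0$.

(2) For $z\in Z$ let $L_z:\mf g^{\mb C}\to T_zM$ be the complexified infinitesimal action, which is injective. In parallel frames, the gauge-fixed linearization is a small, $t$-independent, zeroth order perturbation of
\[
\partial_s+B(s),\qquad B(s)=\begin{pmatrix} i\partial_t& L_{u(s)}\\ L_{u(s)}^*&-i\partial_t\end{pmatrix},
\]
and $B'(s)$ is small. It preserves the $t$-independent fields and the fields of mean zero.

On the fields of mean zero, $B^2=-\partial_t^2+{\rm diag}(LL^*,L^*L)\ge4\pi^2$. The estimate
\[
\|(\pm\partial_s+B)\xi\|^2\ge\|\partial_s\xi\|^2+\|B\xi\|^2-\sup\|B'\|\,\|\xi\|^2
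\]
shows that the operator is invertible there.

On the $t$-independent fields we obtain the linearized negative gradient flow of $\langle\mu(z),\xi\rangle-\wh f_s(z)$ on the manifold $(U\times\mf g)/G$. This flow preserves $\ov M=(Z\times0)/G$, so its linearization is block triangular. The tangential block is the Morse operator. For $f_s=0$ the normal Hessian is nondegenerate, so the normal block is invertible by the same estimate.

Finally, apart from the Morse operator, all components are small perturbations of invertible complex linear operators. They contribute no sign.
\end{proof}

\section{A Smith inequality}\label{s:Smith}

Let $\mb K=\mb F_p$. Fix a Morse function $f$ on $\ov M$ whose orbits of period $1$ and $p$ are all constant and nondegenerate.

\begin{prop}\label{p:Smith}
There is a constant $C$ such that the following holds for all small $\eta>0$. Let $(H,J)$ be a regular pair lifting $f$, with $\lambda=1$, and let $(H',J')$ be a regular pair lifting $pf$, with $\lambda=p$. If $\|H-\wh f\|$ and $\|H'-p\wh f\|$ are less than $\eta/2p$, then
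\[
p\,\tau(C(H))\le\tau(C(H'))+C\eta .
\]
\end{prop}

We first draw the consequence which will be used later.

\begin{cor}\label{c:depth}
Over any field, every regular pair satisfies $\beta(C(H))\le2\|H\|$.
\end{cor}

\begin{proof}
Let $\mb K=\mb F_p$ first. Apply Proposition \ref{p:Smith} to $\varepsilon f$, with $\eta$ so small that $\eta$ and $C\eta$ are at most $\varepsilon$. We obtain pairs $H_\varepsilon,H'_\varepsilon$ of norm $O(\varepsilon)$, whose complexes have a fixed rank. By Lemma \ref{l:bars}(2),
\[
p\,\tau(C(H_\varepsilon))\le\tau(C(H'_\varepsilon))+\varepsilon\le\tau(C(H_\varepsilon))+O(\varepsilon).
\]
Hence $\beta(C(H_\varepsilon))\le\tau(C(H_\varepsilon))\to0$. Now let $\varepsilon\to0$ in $\beta(C(H))\le\beta(C(H_\varepsilon))+2\|H-H_\varepsilon\|$.

The minors of the differential of $C(H)$ are series with integer coefficients. If $p$ divides none of their leading coefficients, then Lemma \ref{l:bars}(1) shows that the bars over $\mb Q$ and over $\mb F_p$ agree. It also shows that field extensions do not change the bars.
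\end{proof}

\subsection{Floer data with symmetry}

Let $C_p=\langle\sigma\rangle$ be cyclic of order $p$. It acts on $Y^0=C_p\times S^1$ by permuting the circles, and on $Y^1=\mb R/p\mb Z$ by translation. We use three $C_p$-covers of $\Theta$. Two of them are $\mb R\times Y^0$ and $\mb R\times Y^1$. The third is the cover $\Sigma_p$ branched at one point, with $Y^0$ at its negative end and $Y^1$ at its positive end. Each cover carries the closed form $dt$, and a fixed invariant area form which equals $ds\,dt$ away from a neighborhood of the branch point.

We consider four \emph{ends}.
\begin{itemize}
\item $\alpha$ is $(H,J)$ on each circle of $Y^0$. Its complex is $C(\alpha)=C(H)^{\otimes p}$.
\item $\alpha'$ is $(\frac1pH'_{t/p},J'_{t/p})$ on $Y^1$. After rescaling the cylinder, $C(\alpha')=C(H')$.
\item $\alpha_0$ and $\alpha_0'$ are $(\wh f,\mf J)$ on $Y^0$ and on $Y^1$.
\end{itemize}
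All of them except $\alpha'$ are $C_p$-invariant. The ends $\alpha_0,\alpha_0'$ need not be regular.

For the flat data $(-\wh f\,dt,\mf J)$ on the three covers, solutions of zero energy are constant on each component. By (F3), solutions whose energy tends to zero eventually lie in the homotopy class of a constant one, and so have zero energy. We may thus fix $\epsilon>0$, independent of $\eta$, such that all solutions of energy at most $\epsilon$ for these data are constant. Let $C(\alpha_0)$ and $C(\alpha'_0)$ be the free $\Lambda_0/T^\epsilon$-modules on the constant orbits, with zero differential.

A \emph{datum} from an end $\gamma$ to an end $\gamma'$ consists of a label $g\in C_p$, a connection $-K_z\,dt$ and a family $J_z$ on the appropriate cover. They are required to be asymptotic to $\gamma$ and $g^*\gamma'$. The cost $\int\max_M|d_zK\wedge dt|$ is a convex function of $K$. Interpolating through $\wh f$ shows that each label has data of cost less than $\eta$. Data are composed by forming broken data: the second factor is moved by the label of the first, and the labels are multiplied. The $s$-independent data act as strict units or, for an invariant end, as the elements of $C_p$.

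For $b\ge\eta$, let $\mc Q^b_*(\gamma,\gamma')$ be the normalized cubical chain complex of regular families of possibly broken data of cost less than $b$. This way of organizing families is that of \cite{AGV}. Composition adds the superscripts. A chain in $\mc Q^b_*$ defines a map $C(\gamma)\to C(\gamma')$, by counting rigid solutions with weight $\pm T^{E+b}$. By (F2) and (F3) the exponents are nonnegative, and the counts are compatible with boundaries and compositions.

We use two versions of this construction. In the first, only $\alpha$ and $\alpha'$ occur, also as breaking ends. In the second, all four ends occur and we work modulo $T^\epsilon$. There only the solutions with $E+b<\epsilon$ are counted and required to be regular. They have energy less than $\epsilon$, so no trajectory of $\alpha_0$ or $\alpha_0'$ can break off. The following lemma holds in both versions, and is proved in Appendix \ref{app}.

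\begin{lemma}\label{l:acyclic}
The label identifies the homology of $\mc Q^b_*(\gamma,\gamma')$ with $\mb F_p[C_p]$, placed in degree zero.
\end{lemma}

\subsection{Tate complexes}

Consider matrices $(x_{ji})_{j\ge i}$ of chains, indexed by integers, with $x_{j+2,i+2}=x_{ji}$. They act on symbols $e_i$ of degree $i$, with Koszul signs.

A \emph{twisting} of $\gamma$ is a matrix $d$ with entries $d_{i+k,i}\in\mc Q^{k\eta}_{k-1}(\gamma,\gamma)$ for $k\ge1$, such that
\[
\partial d+d^2=0,\qquad [d_{10}]=1-\sigma,\qquad [d_{21}]=1+\sigma+\dots+\sigma^{p-1}.
\]
A \emph{morphism of weight} $m\ge1$ from $(\gamma,d)$ to $(\gamma',d')$ is a matrix $P$ with entries $P_{i+k,i}\in\mc Q_k^{(k+m)\eta}(\gamma,\gamma')$ for $k\ge0$, such that
\[
\partial P+d'P-Pd=0,\qquad [P_{ii}]=1 .
\]
Weights add under composition.

Twistings and morphisms exist, and two morphisms with the same source, target and weight are homotopic. Indeed, each of these problems is solved by induction on $k$. At each step a cycle built from earlier entries has to be written as a boundary. By Lemma \ref{l:acyclic} the only obstructions lie in degree zero. They vanish because $[d_{10}][d_{21}]=0$, because $\mb F_p[C_p]$ is commutative, and because $[P_{ii}]=1$.

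For an invariant end we take the \emph{strict} twisting, whose only entries are the two displayed elements of the group ring. For $\alpha'$ we take any twisting in the first version.

Give $\Lambda_0[[\mathsf u]]$ the Gauss valuation, that is, the infimum of the valuations of the coefficients. Let $\mc O$ be the valuation ring of its fraction field, so that $\mathsf u$ is a unit of $\mc O$. Put $e_{i+2}=\mathsf ue_i$ and
\[
\wh C(\gamma)=C(\gamma)\otimes_{\Lambda_0}(\mc Oe_0\oplus\mc Oe_1).
\]
The differential is the Floer differential plus the count of $d$. Morphisms induce chain maps, and homotopies induce chain homotopies. An endomorphism of weight $m$ induces a map homotopic to $T^{m\eta}$.

Let $r=\dim_\Lambda VHF(M)$. The next computation follows \cite{She}.

\begin{lemma}\label{l:source}
$\wh C(\alpha)$ has $2r$ infinite bars, and $\tau(\wh C(\alpha))\ge2p\,\tau(C(H))$.
\end{lemma}

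\begin{proof}
Split $C(H)$ into bars and expand $C(H)^{\otimes p}$. The mixed terms are permuted freely by $C_p$, so they contribute no infinite bar. The $p$-th power of an infinite bar contributes two infinite bars.

Consider the $p$-th power of a finite bar $x\mapsto T^\beta y$, graded by the number $j$ of factors $y$. Its Tate differential is $T^\beta d_1+T^\eta d_2$. Here $d_1,d_2$ are matrices over $\mb F_p(\mathsf u)$, $d_1$ raises $j$ by one, and $d_2$ preserves $j$. Since $d_1$ is acyclic, filtering by the index of $e_i$ shows that there is no infinite bar.

By homogeneity in $j$, each minor is a monomial in $T$, and its exponent does not increase when $\eta$ is replaced by $0$. So it suffices to bound $\tau$ for $\eta=0$. The pieces with $0<j<p$ are free $C_p$-modules and hence $d_2$-contractible. After cancelling them, two generators remain at $j=0$ and two at $j=p$. The differential between them is $T^{p\beta}$ times a matrix over $\mb F_p(\mathsf u)$. This matrix is invertible, as there is no infinite bar. We obtain two bars of length $p\beta$.
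\end{proof}

\subsection{The equivariant product}

Let $P:\wh C(\alpha)\to\wh C(\alpha')$ be induced by a morphism of weight one in the first version.

\begin{lemma}\label{l:cone}
For small $\eta$ the cone of $P$ has no infinite bar, and $\tau({\rm Cone}\,P)=O(\eta)$.
\end{lemma}

\begin{proof}
Work modulo $T^\epsilon$. Call a chain map a \emph{near equivalence} if its kernel and cokernel on homology are killed by $T^{C\eta}$, with $C$ independent of $\eta$. This property satisfies two-out-of-three.

It suffices to show that $P$ is a near equivalence. Indeed, $T^{2C\eta}$ then kills the homology of $({\rm Cone}\,P)/T^\epsilon$. If $2C\eta<\epsilon$, all bars of the cone are therefore finite and of length at most $2C\eta$. Their number is independent of $\eta$.

Choose morphisms of weight one
\[
I:\wh C(\alpha_0)\to\wh C(\alpha),\qquad I':\wh C(\alpha'_0)\to\wh C(\alpha'),\qquad P_0:\wh C(\alpha_0)\to\wh C(\alpha_0').
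\]
Then $PI\simeq I'P_0$. The maps $I$ and $I'$ have homotopy inverses up to $T^{2\eta}$. So it is enough to find one $P_0$ which is a near equivalence.

\smallskip\noindent\emph{The constant solutions.}
Consider the flat datum on $\Sigma_p$ and the constant solution at a critical point $x$ of $f$. The Hessian of $\wh f$ is pulled back from $T_x\ov M$, so the linearization is a direct sum of a vertical and a horizontal part.

The vertical part is $(\xi,a)\mapsto(\ov\partial\xi+La,\ L^*\xi-\ov\partial^*a)$, with $L$ a constant isomorphism. The cross terms cancel in its $L^2$-norm and in that of its adjoint. So it is invertible.

The horizontal part is $\xi\mapsto(d\xi-Y_Q(\xi)\,dt)^{0,1}$, where $Q$ is the quadratic part of $f$ at $x$. By the energy identity for this linear equation, an element of the kernel is covariantly constant. It decays, so it vanishes. Let $O_x$ be the cokernel and $k_x$ its dimension. An invariant element of $O_x$ descends to a solution of the adjoint equation on $\Theta$, with a square integrable, hence removable, singularity at the branch point. The operator on $\Theta$ is invertible because $x$ is nondegenerate. Thus $O_x^{C_p}=0$.

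It follows that the Euler class of the representation $O_x$ is a nonzero multiple of a power of the polynomial generator of $H^*(C_p;\mb F_p)$. In particular, multiplication by it is an isomorphism $H^i\to H^{i+k_x}$ for every $i\ge0$.

\smallskip\noindent\emph{The count.}
Choose a finite-dimensional $C_p$-invariant space of compactly supported variations of $K_z$ which surjects onto every $O_x$. Let $D$ be a small invariant ball in it, consisting of data of cost less than $\eta$. By (F3) and the choice of $\epsilon$, every solution with $E<\epsilon$ for a datum in $D$ is close to a constant one. In particular it has $E=0$. The implicit function theorem gives equivariant submersions $s_x:D\to O_x$ with $s_x(0)=0$. A datum has a solution near $x$ exactly when it lies in $s_x^{-1}(0)$, and that solution is unique.

Let $D_*$ be the complex of cubes in $D$ which, together with their faces, are transverse to all $s_x^{-1}(0)$. It is a resolution of $\mb F_p$. Intersection with $s_x^{-1}(0)$ is an invariant cocycle on $D_*$, and represents the Euler class of $O_x$.

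Both twistings are strict. So the induction which constructs $P_0$ can be carried out inside $\mb F_p[C_p]\otimes D_*$. Let $W_*$ be the periodic resolution of $\mb F_p$ over $\mb F_p[C_p]$. The equations for $P_0$ say that its entries define an equivariant chain map $W_*\to W_*\otimes D_*$ lifting the identity of $\mb F_p$. Such a map is a diagonal approximation, so evaluating our cocycle on the second factor computes cup product with the Euler class. Hence
\[
P_0(x^{\otimes p}e_i)=c_{x,i}\,T^{(k_x+1)\eta}\,x\,e_{i+k_x},\qquad c_{x,i}\in\mb F_p^\times .
\]

The group $C_p$ fixes $x^{\otimes p}$ and $x$, since it has no nontrivial character over $\mb F_p$. So the differential vanishes on these generators. The other generators of $C(\alpha_0)$ span a free $C_p$-module, and $T^\eta$ is null-homotopic on the corresponding summand of $\wh C(\alpha_0)$. Thus $P_0$ is a near equivalence.
\end{proof}

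\subsection{Proof of Proposition \ref{p:Smith}}

Let $\delta'$ be the differential of $C(H')$ and $k$ its rank. By Lemmas \ref{l:source} and \ref{l:cone}, $\wh C(\alpha')$ has $2r$ infinite bars. So its differential has rank $2k$. This differential has entries in $\Lambda_0[[\mathsf u]]$. At $\mathsf u=0$ it is block triangular, with diagonal blocks $\pm\delta'$.

Take a $k\times k$ minor $m$ of $\delta'$ with valuation $\tau(C(H'))$. Using the same rows and columns in both blocks gives a $2k\times2k$ minor with constant term $\pm m^2$. By Lemma \ref{l:bars}(1), $\tau(\wh C(\alpha'))\le2\tau(C(H'))$. Lemma \ref{l:bars}(3) now gives
\[
2p\,\tau(C(H))\le\tau(\wh C(\alpha))\le\tau(\wh C(\alpha'))+O(\eta)\le2\tau(C(H'))+O(\eta).
\]
This proves the proposition. \qed

\section{The spectral invariants}\label{s:spectral}

In this section $\mb K$ is arbitrary, and we prove Theorem \ref{t:main}.

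\subsection{Comparison with Morse theory}

Put $\kappa=\hbar/100$. Choose a neighborhood $\mc U$ of $0$ in $C^\infty(\ov M)$ so small that the following hold. Every $f\in\mc U$ has $\|\wh f\|<\kappa$. The Morse functions in $\mc U$ are nondegenerate and have only constant $1$-periodic orbits. Proposition \ref{p:small} applies to the interpolation, by a fixed cut-off function, between any two of them.

A \emph{small pair} is either a regular pair with $\|H\|<\kappa$, or a pair $(\wh f,\mf J)$ with $f\in\mc U$ Morse--Smale. To a pair of the second kind we assign the Morse complex of $-f$ over $\Lambda$, with $x$ at level $-f(x)$. The induced level on its homology $H_*(\ov M;\Lambda)$ is $\rho(\cdot,f)$. By Proposition \ref{p:small}, its differential counts exactly the trajectories of energy at most $\hbar$, and these are regular.

For both kinds of pairs all finite bars are shorter than $2\kappa$. This is clear for Morse complexes, and it is Corollary \ref{c:depth} for regular pairs. Splitting into bars therefore gives chain maps $i$ from the homology and $\mathrm{pr}$ to the homology, both of level $\le0$, such that
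\begin{equation}\label{e:split}
1-i\circ\mathrm{pr}=\delta k+k\delta,\qquad k\text{ of level}\le2\kappa .
\end{equation}

Between two small pairs choose a generic homotopy of cost less than $2\kappa$. Let $\phi$ count its rigid solutions with $E\le\hbar-4\kappa$. Concatenations of two such homotopies have cost less than $4\kappa$. So all the solutions involved in the usual continuation arguments have energy less than $\hbar$, and only regular trajectories break off. Hence, modulo terms of level $\le-\hbar+6\kappa$, the maps $\phi$ are chain maps, are unique up to homotopy, and are compatible with composition up to homotopy.

Put $[\phi]=\mathrm{pr}\circ\phi\circ i$. By \eqref{e:split},
\[
[\phi'\phi]-[\phi'][\phi]=\mathrm{pr}\,(\phi'\delta-\delta\phi')k\phi\,i+\mathrm{pr}\,\phi'k(\delta\phi-\phi\delta)\,i ,
\]
which has level $\le-\hbar+10\kappa$. The levels on homology defined by two small pairs of the same kind differ by at most $2\kappa$. Hence all errors below have level less than $-\hbar/2$, and we write $\doteq$ for equality up to such an error. We have three facts.
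\begin{itemize}
\item The maps $[\phi]$ are compatible with composition up to $\doteq$.
\item Between regular pairs, $[\phi]\doteq{\rm id}_{VHF(M)}$, by the definition of $VHF(M)$.
\item Between Morse pairs, $[\phi]\doteq{\rm id}_{H_*(\ov M;\Lambda)}$, by Proposition \ref{p:small}.
\end{itemize}

Let $f\in\mc U$ be Morse--Smale and let $0<\eta<\kappa$. By (F1) there is a small regular pair lifting $f$ with $\|H-\wh f\|<\eta$. Homotopies of cost less than $\eta$ give a map
\[
\Xi_{f,H}=[\phi]:H_*(\ov M;\Lambda)\to VHF(M)
\]
and a map in the opposite direction, both of level $\le\eta$. Their two composites differ from the identity by maps of negative level, so they are isometries. Thus $\Xi_{f,H}$ is an isomorphism, and
\begin{equation}\label{e:eta}
|c(\Xi_{f,H}a,f)-\rho(a,f)|\le\eta\qquad(a\neq0).
\end{equation}
The three facts also give $\Xi_{f,H}\doteq\Xi_{f',H'}$ for any two choices. Fix one of these isomorphisms and call it $\Xi_0$.

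\subsection{Proof of Theorem \ref{t:main}}

\subsubsection{Classical limit and normalization}
For $f$ and $H$ as above and $a\ne0$,
\[
c(\Xi_0a-\Xi_{f,H}a,f)<\rho(a,f)-\hbar/2<c(\Xi_{f,H}a,f).
\]
The ultrametric inequality gives $c(\Xi_0a,f)=c(\Xi_{f,H}a,f)$. Letting $\eta\to0$ in \eqref{e:eta}, we get $c(\Xi_0a,f)=\rho(a,f)$. Both sides are continuous in $f$, so this holds on all of $\mc U$. The case $f=0$ is normalization.

\subsubsection{The identity}
The class $\one$ is defined by counting caps, whose cost can be taken at most $\|H\|$. So $e=\Xi_0^{-1}\one$ has $\vq(e)\le0$. Write $e=e_0+e'$ with $e_0\in H_*(\ov M;\mb K)$ and $\vq(e')<0$.

Applying \eqref{e:triangle} to $\Xi_0[\ov M]$ gives $\rho(e,f)\ge\max(-f)$ for all $f\in\mc U$. Take $f$ Morse and so small that $\rho(e',f)<\max(-f)$. Then $\rho(e_0,f)=\max(-f)$. Classes of degree less than $\dim\ov M$ can be represented away from the maxima of $-f$. So the coefficient of $[\ov M]$ in $e_0$ is nonzero.

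Let $R$ be the automorphism of $H_*(\ov M;\Lambda)$ which sends $[\ov M]$ to $e$ and fixes the classes of lower degree. Both $R$ and $R^{-1}$ send $[\ov M]$ to a class with $\vq\le0$. The function $\rho(\cdot,f)$ is the maximum of its values on homogeneous components, and $\rho([\ov M],f)=\max(-f)$. Hence neither $R$ nor $R^{-1}$ increases it. So $\Xi=\Xi_0R$ satisfies (1) and (2), and $\Xi[\ov M]=\one$.

\subsubsection{Invariance under symplectic isotopies}
We may assume that $H$ is nondegenerate. Let $\psi_s$ be a symplectic isotopy starting at the identity. It carries the orbits of $H$ to those of $H\circ\psi_s^{-1}$. The action of an orbit $x$ changes by the value of the flux on $[x]$.

The orbits in our complex are null-homotopic in the Borel construction of $M$. Since $\mu$ is proper, the Kirwan map $H^1_G(M;\mb R)\to H^1(\ov M;\mb R)$ is onto \cite{Ki}. Hence $[x]=0$ in $H_1(\ov M;\mb R)$, and the action spectrum is independent of $s$.

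The class $a$ is defined over a subfield of $\Lambda$ with a countable group of exponents, which we take to contain the periods of the equivariant symplectic class. By spectrality \cite{Us}, $c(a,H\circ\psi_s^{-1})$ lies in a fixed countable set. It is continuous in $s$, so it is constant.

\subsubsection{Poincar\'e duality}
This part is formal, as in \cite{EP1,BX}. Let $H$ be nondegenerate. The cylinder with two inputs defines a pairing on $VHF(M)$, and the cylinder with two outputs defines a copairing. Gluing them gives a continuation cylinder, so they are inverse to each other up to signs.

Splitting into bars gives orthonormal bases of $VHF(M)$ for $c(\cdot,H)$ and for $c(\cdot,H^\op)$. By (F1), both cylinders carry data of arbitrarily small cost whose ends lift $H$ and $H^\op$. So the matrix of the pairing in these bases and its inverse both have entries in $\Lambda_0$. This is the formula in (4). It extends to all $H$ by continuity. \qed

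\section{Heavy fibers and symplectic invariance}\label{s:toric}

The number $c(\one,H)$ is unchanged by field extensions, so we take $\mb K=\mb C$.

\subsection{The partial quasi-state of a toric manifold}

Let $\ov M=\mb C^N/\!/G$ be toric of dimension $2n$, with moment map $\mathbf m=(m_1,\dots,m_n)$ and polytope
\[
\Delta=\{w\in\mb R^n\mid\langle v_j,w\rangle+c_j\ge0,\ j=1,\dots,N\}.
\]
We normalize these affine functions to be the areas of the basic disks. The Hori--Vafa potential is $W=\sum_jW_j$, where $W_j(y)=T^{c_j}y^{v_j}$. Let ${\rm Crit}\,W$ be the set of its critical points $y\in(\Lambda^\times)^n$ with $\val y\in{\rm Int}\,\Delta$. Each of them determines a fiber $L_y=\mathbf m^{-1}(\val y)$ with a brane structure.

We recall three results. The identity $\one_{L_y}$ of the quasimap Floer homology $HQF(L_y)$ is nonzero \cite[Theorem 6.6]{Wo}. The closed-open map $\mf{co}_y:VHF(M)\to HQF(L_y)$ sends $\one$ to $\one_{L_y}$ \cite[Theorem 5.12]{WX}. On chains, its level is at most $\max_{S^1\times L_y}H$ plus an arbitrarily small constant \cite[Proposition 6.4]{WX}.

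Compose $\mf{co}_y$ with a linear functional sending $\one_{L_y}$ to $1$. We obtain $\ell_y:VHF(M)\to\Lambda$ and a constant $C$ such that
\begin{equation}\label{e:ell}
\ell_y(\one)=1,\qquad \vq(\ell_y(b))\le c(b,F)+\max_{L_y}F+C
\end{equation}
for all $b\in VHF(M)$ and $F\in C^\infty(\ov M)$.

Wu and Xu proved that the fibers $L_y$ are heavy. We need a converse. Compare \cite[Theorem 21.1]{FOOO} in ordinary Floer theory, and the study of the bulk-deformed closed-open map in \cite{BX}.

\begin{prop}\label{p:toric}
Suppose that ${\rm Crit}\,W$ has at least $\dim H_*(\ov M)$ elements. Then for every $g\in C^\infty(\Delta)$,
\[
\zeta(g\circ\mathbf m)=\min_{y\in{\rm Crit}\,W}g(\val y).
\]
\end{prop}

\begin{lemma}\label{l:indep}
The functionals $\ell_y$, $y\in{\rm Crit}\,W$, are linearly independent.
\end{lemma}

\begin{proof}
For $\mathbf k\in\mb Z_{\ge0}^N$ fix distinct points $z_{j,i}$, $1\le i\le k_j$, on the cap which defines $\one$. Count the rigid caps whose $j$-th coordinate vanishes at each $z_{j,i}$. These conditions are closed and gauge invariant, and they are transverse for generic data (Appendix \ref{app}). As there is no bubbling, the count defines a class $b_{\mathbf k}\in VHF(M)$. We claim that
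\begin{equation}\label{e:mono}
\mf{co}_y(b_{\mathbf k})=\pm\prod_jW_j(y)^{k_j}\,\one_{L_y},
\end{equation}
with a sign independent of $y$.

For $\mathbf k=0$ this is proved in \cite[\S5.4]{WX}, by a cobordism which glues in the cap and then shrinks the area form of the resulting disk to zero. Use the same cobordism, keeping the marked points distinct and in the interior. Its degenerations take place on the neck, on the boundary and on the gradient lines, so they do not affect the constraints. Only the count at area zero changes.

At area zero the parametrized disk is holomorphic in $\mb C^N$. Its coordinates are Blaschke products, of degrees $d_j\ge k_j$. The index condition is $n+{\rm ml}-2|\mathbf k|={\rm ind}$. Here ${\rm ml}\ge2\sum d_j$ is the total Maslov index, and ${\rm ind}\le n$ is the Morse index of the output. Hence $d_j=k_j$, there is no other disk, and the output is the maximum.

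Dividing by the prescribed Blaschke factors identifies this problem, and its linearization, with the one for constant disks. So there is exactly one solution. It is regular and has weight $\prod W_j(y)^{k_j}$. Its sign is constant along the connected family of fibers. This proves \eqref{e:mono}.

The $v_j$ generate $\mb Z^n$. So distinct points $y$ give distinct characters $\mathbf k\mapsto\prod W_j(y)^{k_j}$ of the monoid $\mb Z^N_{\ge0}$. Distinct characters are linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:toric}]
Taking $b=\one$ in \eqref{e:ell} gives $\zeta(F)\le\max_{L_y}F$ for every $y$.

Write $\ell_y=\langle a_y,\cdot\rangle$. By Poincar\'e duality and \eqref{e:ell} applied to $-F$,
\[
c(a_y,F)\le-\min_{L_y}F+C .
\]
By Lemma \ref{l:indep} and Theorem \ref{t:main}, the $a_y$ form a basis of $VHF(M)$. Expanding $\one$ in this basis gives $c(\one,F)\le-\min_y\min_{L_y}F+C'$, with $C'$ independent of $F$. Hence $\zeta(F)\ge\min_y\min_{L_y}F$. For $F=g\circ\mathbf m$ the two bounds agree.
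\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

Let $\Delta$ be the octagon with vertices
\[
(6,-1),\ (6,0),\ (4,2),\ (-4,2),\ (-5,1),\ (-6,-1),\ (-6,-2),\ (5,-2).
\]
Its inward normals, in the same order, are
\[
(-1,0),\ (-1,-1),\ (0,-1),\ (1,-1),\ (2,-1),\ (1,0),\ (0,1),\ (-1,1).
\]
Consecutive normals have determinant one. So $\Delta$ defines a toric surface $\ov M$, with $\dim H_*(\ov M)=8$.

\begin{lemma}\label{l:psi}
There is a symplectomorphism $\psi$ of $\ov M$ with $m_1\circ\psi=-m_1$.
\end{lemma}

\begin{proof}
By \cite[\S\S2--4]{Ka}, a compact four-dimensional Hamiltonian $S^1$-space is determined by its labelled graph, up to a symplectomorphism preserving the moment map. The graph records the moment values of the fixed components, the area and genus of the fixed surfaces, and the spheres with stabilizer $\mb Z_k$, $k\ge2$.

The action generated by $m_1$ has two fixed spheres, at the levels $\pm6$. They have the same area, since both vertical edges have length one. There is one isolated fixed point at each of the levels $\pm4,\pm5$. All other edges have integer slope, so there is no $\mb Z_k$-sphere. Thus $m_1$ and $-m_1$ have the same graph.
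\end{proof}

\begin{lemma}\label{l:crit}
${\rm Crit}\,W$ has eight elements. Their valuations are $(5,-1)$, $(3,0)$, $(0,0)$ twice, $(-1,0)$ three times, and $(-5,0)$.
\end{lemma}

\begin{proof}
Denote the two variables by $x,y$. Then $W=T^6(x+x^{-1})+Ay^{-1}+By$, where
\[
A=T^2(1+T^4x^{-1}+T^4x+T^9x^2),\qquad B=T^2(1+T^5x^{-1}).
\]
We have $AB=T^4Q$ and $x\partial_xQ=T^4S$, with
\begin{align*}
Q&=1+T^9+T^4(1+T^{10})x+T^4(1+T)x^{-1}+T^9(x^2+x^{-2}),\\
S&=(1+T^{10})x-(1+T)x^{-1}+2T^5(x^2-x^{-2}).
\end{align*}
Where $Q\ne0$, the equations $\partial_yW=\partial_xW=0$ are equivalent to
\begin{equation}\label{e:crit}
(By)^2=T^4Q,\qquad (x-x^{-1})By=-T^2S .
\end{equation}
Eliminating $y$ gives $V(x):=S^2-(x-x^{-1})^2Q=0$. The coefficients of $V$ have the following leading terms.
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
x^{-4}&x^{-3}&x^{-2}&x^{-1}&1&x&x^2&x^3&x^4\\ \hline
-T^9&-T^4&2T&T^4&-2T&T^4&T^9&-T^4&-T^9
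\end{array}
\]
The Newton polygon has vertices $(-4,9)$, $(-3,4)$, $(-2,1)$, $(0,1)$, $(3,4)$, $(4,9)$. Each edge polynomial is a binomial. So $V$ has eight simple roots in the algebraically closed field $\Lambda$, of valuations $5,3,0,0,-1,-1,-1,-5$. The first and last roots have leading terms $-T^5$ and $-T^{-5}$.

No root equals $\pm1$, because $S(\pm1)\ne0$. The four roots of $Q$ have distinct valuations $\pm4,\pm5$, so $Q$ and $S$ have no common root. Hence $Q\ne0$ at the roots of $V$, and each root determines a unique $y\neq0$ solving \eqref{e:crit}.

It remains to compute $\val y$. If $|\val x|<4$, then $\val Q=0$ and $\val B=2$, so $\val y=0$. If $\val x=\pm5$, substituting the leading term gives $\val S=\val(x-x^{-1})=-5$. Then $By=A/y$ has valuation $2$. For $\val x=5$ we have $\val A=1$, so $\val y=-1$. For $\val x=-5$ we have $\val B=2$, so $\val y=0$.

All these valuations lie in ${\rm Int}\,\Delta$. By Lemma \ref{l:indep}, ${\rm Crit}\,W$ has no further element.
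\end{proof}

Choose a smooth function $g:\mb R\to[-1,0]$ supported in $[2,4]$, with $g(3)=-1$. Put $F=g(m_1)$, so that $F\circ\psi=g(-m_1)$. The critical fibers lie at $m_1=5,3,0,-1,-5$. Proposition \ref{p:toric} gives $\zeta(F)=-1$ and $\zeta(F\circ\psi)=0$.

Suppose that a map $\psi^*$ as in the theorem existed. By \eqref{e:triangle},
\[
c(\one,nF)=c(\psi^*\one,nF\circ\psi)\le c(\one,nF\circ\psi)+c(\psi^*\one,0).
\]
This gives $\zeta(F)\ge\zeta(F\circ\psi)$, a contradiction. Finally, the ordinary spectral invariant of the unit is invariant under all symplectomorphisms \cite{Oh}. So is its partial quasi-state, which therefore differs from $\zeta$. \qed

\appendix

\section{Families of Floer data}\label{app}

As in \cite[\S2.5]{WX}, a connection $-K_z\,dt$ agrees with its limits far out on the ends, and $J_z$ converges to its limits exponentially. A cube of data is regular if the parametrized moduli spaces over all its faces are cut out transversely. Near a face where breaking occurs, a family is given by gluing, up to a perturbation which decays with the length of the neck.

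\subsection{Transversality}

We check that variations of $(K_z,J_z)$ make the linearization at any solution surjective. We may assume that $\Sigma$ is connected. Let $(\xi,\vartheta)$ annihilate the image, where $\xi$ is paired with the first equation of \eqref{e:vortex} and $\vartheta$ with the second. The open set $\Omega=u^{-1}(U)$ contains the far part of each end, and $G$ acts freely on $U$.

Suppose that the covariant derivative $d_{A,\nabla}u$ is nonzero somewhere in $\Omega$. Variations of $J_z$ force $\xi=0$ on an open subset of $\Omega$. Variations of $u$ then give $\mc X_\vartheta(u)=0$, so $\vartheta=0$ there. By unique continuation, $(\xi,\vartheta)=0$.

Otherwise $|\mu(u)|$ is locally constant on $\Omega$. It vanishes on a component which contains an end. That component is then closed, so it is all of $\Sigma$, and $u$ maps to $Z$. Variations of $K_z$ show that $\xi$ is tangent to the $G$-orbits. On $Z$ the orbits are orthogonal to their images under $J$. So variations of $\Psi$ give $\nabla_s\vartheta=0$, and $\vartheta=0$ by decay. Variations of $\Phi$ then give $\xi=0$.

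The same argument applies with the point constraints of Lemma \ref{l:indep}, since the adjoint equation still holds away from the marked points. By the Sard--Smale theorem, a family which is regular over its boundary can be made regular by an arbitrarily small perturbation in its interior.

\subsection{Proof of Lemma \ref{l:acyclic}}

The complex is a direct sum over the labels. Fix a label and a regular unbroken datum $\mathsf d$ with that label and of cost less than $\eta$. Given a cycle, consider the finite cubical complex formed by its cubes and their faces.

First glue all broken necks to a large finite length. Cost is additive under gluing, so it stays below $b$. Next contract the resulting family of unbroken data to $\mathsf d$. For $K_z$ use linear interpolation, which keeps the cost below $b$ by convexity. For $J_z$ use the contractibility of the space of invariant compatible structures.

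Perturb these homotopies to regular ones, by induction on the dimension of the cubes, keeping them degenerate on degenerate cubes. The bound on the cost is strict, so it survives. The resulting prism operator shows that a cycle of positive degree is a boundary, and that a cycle of degree zero is homologous to a multiple of $\mathsf d$. This multiple is the sum of the coefficients, which vanishes on boundaries. \qed

\end{document}
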